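\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Xd}{X^{(\delta)}}
\newcommand{\xid}{\xi^{(\delta)}}
\newcommand{\XL}{\widehat X^\Delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

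\title[Diffusivity Estimation by Energy Estimates]{Diffusivity Estimation for the Stochastic Heat Equation under Noise: A Short Proof by Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convergence rate obtained by Pasemann and Rei\ss{} for estimating the diffusivity of a stochastic heat equation from noisy data.
Their long-time Trotter--Kato approximation and their heat kernel bounds are replaced by the energy inequality and one use of Duhamel's formula on a bounded time interval.
The argument treats the same estimator under weaker assumptions, and it extends the H\"older rate to dimensions one and two.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ solve the stochastic heat equation
\begin{align}\label{eq:spde}
	\partial_tX(t,x)=\nabla\cdot\vartheta(x)\nabla X(t,x)+\sigma\dot W(t,x),\quad t\in[0,T],\ x\in\cD\subset\R^d,
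\end{align}
and suppose that the available data are
\begin{align}\label{eq:obs}
	Y(t,x)=X(t,x)+\varepsilon\dot V(t,x),
\end{align}
with independent space-time white noises $\dot W$ and $\dot V$. The task is to recover $\vartheta(x_0)$ at a point $x_0\in\cD$ as $\varepsilon\to0$.

Pasemann and Rei\ss{} \cite{PR24} average $Y$ over parabolic cells of width $\delta=\sqrt\varepsilon$ and run a weighted regression over the cells within distance $h$ of $x_0$. For $\vartheta$ of H\"older regularity $\beta\in(1,2)$, their main result \cite[Theorems 4.8 and 4.11]{PR24} is the rate
\begin{align}\label{eq:rate}
	\hat\vartheta_\varepsilon(x_0)=\vartheta(x_0)+\cO_\bP\Big(\varepsilon^{\frac{(2+d)\gamma}{4\gamma+2d}}\Big).
\end{align}
They reach $\gamma=\beta$ if $d\ge3$ and $\beta<2-2/(4+d)$. They reach $\gamma=1$ if $d=2$, or if $d=1$ and $\beta\ge3/2$. Their averaging kernel has to be of the form $K=\Delta^2\bar K$. Most of the work goes into comparing the rescaled heat semigroup with the one on $\R^d$ over times of order $\delta^{-2}$, by means of Gaussian heat kernel bounds, weighted Sobolev spaces and boundary corrections.

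We show that this long-time comparison can be omitted. The covariance of $X$ contains the inverse of $A=-\nabla\cdot\vartheta\nabla$, and long times enter when $A^{-1}$ is written as the integral of the semigroup. However, every covariance needed for the bias involves a test function $\Delta K$, and
\begin{align}\label{eq:idea}
	\vartheta(x_0)\Delta K=-AK-\nabla\cdot(\vartheta-\vartheta(x_0))\nabla K.
\end{align}
The first term cancels $A^{-1}$. The second is the divergence of a field of relative size $h$, and the energy inequality says that $\nabla A^{-1/2}$ is bounded on $L^2$, whatever the dimension or the size of the domain. After these two steps the semigroups have to be compared only in $L^2$ and only up to rescaled time $2$.

The resulting Theorem \ref{thm:main} contains the rates of \cite{PR24}. It also gives \eqref{eq:rate} with $\gamma=\beta$ for all $\beta\in(1,2)$ in every dimension, and it does not require $K=\Delta^2\bar K$. No result of \cite{PR24} is used. The Trotter--Kato theorem and the parametric central limit theorem of that paper are separate statements, which we do not reprove.

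\medskip

Estimation from local averages and the rescaling behind it go back to Altmeyer and Rei\ss{} \cite{AR21}; several locations are combined in \cite{ATW22}, and locally linear weights are used by Strauch and Tiepner \cite{ST24}. The estimator, its error decomposition and the cancellation of the linear part of the bias by symmetry are taken from \cite{PR24}, where the bias analysis is credited in part to \cite{ST24}. Lower bounds matching \eqref{eq:rate} are proved in \cite{PR25}.

Closest in technique is the work of Rei\ss{}, Strauch and Trottner \cite{RST26}, who use the Dirichlet form and the spectral calculus of $A$ for a piecewise constant diffusivity in $d=1$ without static noise. The first inequality in \eqref{eq:spectral} below is the classical $L^2$ maximal regularity bound, which also appears in \cite[Section 3]{PR25}. Comparing semigroups through Duhamel's formula is standard, see \cite{IK98} and \cite[Lemma C.3]{PR24}. The splitting \eqref{eq:idea} itself occurs in \cite[Lemma B.14]{PR24}, where it yields decorrelation in time and its second term is handled by heat kernel bounds. Our contribution is to bound that term by the energy inequality and to apply the splitting directly to the bias.

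\medskip

Sections \ref{sec:spde} and \ref{sec:loc} fix the model and its rescaling. Section \ref{sec:main} states the theorem and deduces it from moment bounds. The key covariance estimate is proved in Section \ref{sec:cov}, and the moment bounds in Appendix \ref{sec:derivation}. Appendix \ref{sec:sparse}, which is not part of the proof, shows that our condition on the initial value is sharp for sparse grids.

\section{The Stochastic Heat Equation}\label{sec:spde}

Let $\cD\subset\R^d$ be a smoothly bounded domain, $\cT=[0,T)$, $\sigma>0$, and let $\vartheta\in C^1(\bar\cD)$ be strictly positive. We recall that $A=-\nabla\cdot\vartheta\nabla$, with domain $W^{2,2}(\cD)\cap W^{1,2}_0(\cD)$, is self-adjoint and has an orthonormal eigenbasis with positive eigenvalues. The operators $S(t)=e^{-tA}$ are contractions on $L^2(\cD)$ and, by the maximum principle, on $L^\infty(\cD)$; see \cite[Chapter 1]{Dav89}. Scalar products and norms without index are those of $L^2$, and $\varphi_t=\varphi(t,\cdot)$.

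Let $\dot W,\dot V$ be independent isonormal Gaussian processes on $L^2(\cT\times\cD)$, and let $\xi\in L^2(\cD)$ be a deterministic initial value. Tested against $\varphi\in L^2(\cT\times\cD)$, the solution of \eqref{eq:spde} with Dirichlet boundary conditions is
\begin{align}\label{eq:solution}
	X(\varphi)=\scp{\xi}{(G\varphi)_0}+\sigma\dot W(G\varphi),\qquad (G\varphi)_r=\int_r^TS(t-r)\varphi_t\diff t,
\end{align}
and \eqref{eq:obs} means $Y(\varphi)=X(\varphi)+\varepsilon\dot V(\varphi)$. The next lemma identifies $X$ with the Gaussian process of \cite[Section 2]{PR24}.

\begin{lemma}[moments and weak equation]\label{lem:basic}
We have $\bE X(\varphi)=\int_\cT\scp{S(t)\xi}{\varphi_t}\diff t$ and
\begin{align}\label{eq:cov}
	\Cov(X(\varphi),X(\psi))=\frac{\sigma^2}{2}\iint_{\cT^2}\scp{[S(\abs{t-s})-S(t+s)]A^{-1}\varphi_t}{\psi_s}\diff s\diff t.
\end{align}
If $\varphi\in C_c^\infty((0,T)\times\cD)$, then
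\begin{align}\label{eq:weak}
	X(-\partial_t\varphi+A\varphi)=\sigma\dot W(\varphi).
\end{align}
\end{lemma}

\begin{proof}
The moments follow from \eqref{eq:solution}, self-adjointness and
\[
	\int_0^{t\wedge s}S(t+s-2r)\diff r=\tfrac12[S(\abs{t-s})-S(t+s)]A^{-1}.
\]
Integrating $\partial_t(S(t-r)\varphi_t)$ over $t\in[r,T]$ gives $G(-\partial_t\varphi+A\varphi)=\varphi$, hence \eqref{eq:weak}.
\end{proof}

\section{Localization}\label{sec:loc}

Fix $x_0\in\cD$ and put $\delta=\sqrt\varepsilon$,
\[
	\cD_\delta=\delta^{-1}(\cD-x_0),\quad \cT_\delta=\delta^{-2}\cT,\quad \vartheta_\delta(y)=\vartheta(x_0+\delta y),\quad\vartheta_0=\vartheta(x_0).
\]
Let $A_\delta,S_\delta,G_\delta$ be the operators of Section \ref{sec:spde} for $\cD_\delta,\cT_\delta,\vartheta_\delta$, and let $S_0(t)=e^{t\vartheta_0\Delta}$ on $\R^d$. The map
$\varphi\mapsto\varphi^\delta$, $\varphi^\delta(t,y)=\delta^{-1-d/2}\varphi(\delta^{-2}t,\delta^{-1}(y-x_0))$, is an isometry from $L^2(\cT_\delta\times\cD_\delta)$ onto $L^2(\cT\times\cD)$. Thus $\dot W^{(\delta)}(\varphi)=\dot W(\varphi^\delta)$ and $\dot V^{(\delta)}(\varphi)=\dot V(\varphi^\delta)$ are again independent isonormal processes. Set $\Xd(\varphi)=\delta^{-2}X(\varphi^\delta)$ and $Y^{(\delta)}(\varphi)=\delta^{-2}Y(\varphi^\delta)$.

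\begin{lemma}[localization of the model]\label{lem:loc}
We have $Y^{(\delta)}=\Xd+\dot V^{(\delta)}$. Formula \eqref{eq:solution} and Lemma \ref{lem:basic} hold for $\Xd$ with $A_\delta$, $\dot W^{(\delta)}$ and the initial value $\xid(y)=\delta^{d/2-1}\xi(x_0+\delta y)$, which satisfies
\begin{align}\label{eq:xi}
	\norm{\xid}_{L^p}^2=\delta^{-2+d(1-2/p)}\norm{\xi}_{L^p}^2.
\end{align}
\end{lemma}

\begin{proof}
The change of variables turns $A$ into $\delta^{-2}A_\delta$, so $G(\varphi^\delta)=\delta^2(G_\delta\varphi)^\delta$. Insert this into \eqref{eq:solution} and use $\varepsilon=\delta^2$.
\end{proof}

\section{Estimator and Main Results}\label{sec:main}

We write $a\lesssim b$ or $a=\cO(b)$ if $\abs a$ is at most a constant times $b$ for all small $\varepsilon$, and $a\sim b$ if $a\lesssim b\lesssim a$. Constants never depend on $\varepsilon$ or on the indices $k,x$ below. The bandwidth $h=h_\varepsilon$ always satisfies $\delta\lesssim h\to0$.

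\subsection{Construction of the Estimator}

We recall the estimator of \cite{PR24}. Fix $K\in C_c^\infty((0,1)\times(-1,1)^d)$ and write $\varphi_{k,x}(t,y)=\varphi(t-k,y-x)$ for shifts. Let $N=\lfloor T/\varepsilon\rfloor-1\sim\delta^{-2}$. A \emph{grid} is a finite set $\cX_\varepsilon\subset\R^d$ for which the $K_{0,x}$, $x\in\cX_\varepsilon$, have disjoint supports in $\cT_\delta\times\cD_\delta$. We call it \emph{full} if $\abs{\cX_\varepsilon}\sim\delta^{-d}$. For $0\le k\le N$ and $x\in\cX_\varepsilon$ put
\[
	\widehat X'_{k,x}=-Y^{(\delta)}(\partial_tK_{k,x}),\qquad \XL_{k,x}=Y^{(\delta)}(\Delta K_{k,x}).
\]
Given deterministic weights $w(x)=w^h_\varepsilon(x)$, the estimator is
\[
	\hat\vartheta_\varepsilon(x_0)=\frac{1}{I}\sum_{k,x}w(x)\XL_{k-1,x}\widehat X'_{k,x},\qquad I=\sum_{k,x}w(x)\XL_{k-1,x}\XL_{k,x}.
\]
Such sums run over $1\le k\le N$ and the points $x\in\cX_\varepsilon$ with $w(x)\ne0$, which we call \emph{active}.

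\begin{lemma}[error decomposition]\label{lem:decomp}
We have $\hat\vartheta_\varepsilon(x_0)-\vartheta_0=(M+B)/I$ with
\[
	B=\sum_{k,x}w(x)\XL_{k-1,x}E_{k,x},\qquad E_{k,x}=\Xd(\nabla\cdot(\vartheta_\delta-\vartheta_0)\nabla K_{k,x}).
\]
Here $M$ is the final value of a centered $L^2$-martingale with predictable quadratic variation
\[
	\langle M\rangle=\sigma_K^2\sum_{k,x}w(x)^2(\XL_{k-1,x})^2,\qquad\sigma_K^2=\sigma^2\norm K^2+\norm{\partial_tK+\vartheta_0\Delta K}^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, $\widehat X'_{k,x}-\vartheta_0\XL_{k,x}=D_{k,x}+E_{k,x}$, where
\[
	D_{k,x}=\sigma\dot W^{(\delta)}(K_{k,x})-\dot V^{(\delta)}((\partial_t+\vartheta_0\Delta)K_{k,x}).
\]
The supports being disjoint, the $D_{k,x}$ are independent and centered with variance $\sigma_K^2$. They involve only the noise after time $k$, whereas $\XL_{k-1,x}$ involves only the noise before time $k$, by \eqref{eq:solution}. Take $M=\sum_{k,x}w(x)\XL_{k-1,x}D_{k,x}$.
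\end{proof}

\subsection{Nonparametric Theory}

Let $Q=[-1,1]^d$. On $C(Q)$ define the bounded linear functional
\begin{align}\label{eq:Gamma}
	\Gamma(b)=\frac{\sigma^2}{2\vartheta_0}\int_0^1\int_0^1\scp{\nabla S_0(1+s-t)K_t}{b\nabla K_s}\diff s\diff t.
\end{align}
From now on we impose the following conditions, with $1<\beta\le2$ and $0<\underline\vartheta<C$.

\medskip
\noindent\textbf{Assumption $(B)$:}
\begin{enumerate}
	\item[a)] On $\bar\cD$ we have $\underline\vartheta\le\vartheta\le C$, $\abs{\nabla\vartheta}\le C$ and $\abs{\nabla\vartheta(y)-\nabla\vartheta(z)}\le C\abs{y-z}^{\beta-1}$.
	\item[b)] Active points satisfy $\abs x\le Ch/\delta$, and
	\[
		\norm w_{\ell^\infty}\le\frac{C}{\abs{\cX_\varepsilon}h^d},\quad\norm w_{\ell^1}\le C,\quad\sum_xw(x)=1,\quad\sum_xw(x)x=0.
	\]
	\item[c)] $K(t,-y)=\pm K(t,y)$ with a fixed sign, and $\Gamma(1)>0$.
\end{enumerate}

The theorem of \cite{PR24} is phrased in terms of the following moment conditions, so we prove these as well as the rate.

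\medskip
\noindent\textbf{Property $(A_\gamma)$:} For $h\sim\varepsilon^{\frac{2+d}{4\gamma+2d}}$,
\[
	\bE I\sim N,\quad\Var(I)=o(N^2),\quad\bE\langle M\rangle\lesssim\frac{N}{\abs{\cX_\varepsilon}h^d},\quad\bE B^2\lesssim h^{2\gamma}N^2.
\]

\begin{theorem}[nonparametric rates]\label{thm:main}
Under Assumption $(B)$ and for $\xi\in L^p(\cD)$, Property $(A_\gamma)$ holds in each of the following cases:
\begin{enumerate}
	\item[a)] $\gamma=\beta$, $d\ge2$, $p=2$, and the grid is full;
	\item[b)] $\gamma=\beta<2$, $d=1$, $p=6/(4-\beta)$, and the grid is full;
	\item[c)] $\gamma=1$, $d\ge1$, $p>2$;
	\item[d)] $\gamma=\beta$, $d\ge3$, $p=p_*$, where $1-\frac2{p_*}=\frac{(\beta-1)(d+2)}{d(2\beta+d)}$.
\end{enumerate}
In each case, for $h\sim\varepsilon^{\frac{2+d}{4\gamma+2d}}$,
\begin{align}\label{eq:generalrate}
	\hat\vartheta_\varepsilon(x_0)-\vartheta(x_0)=\cO_\bP\big((N\abs{\cX_\varepsilon}h^d)^{-1/2}+h^\gamma\big),
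\end{align}
and on a full grid this is the rate \eqref{eq:rate}.
\end{theorem}

All four cases are read off from one set of bounds, proved in Appendix \ref{sec:derivation}.

\begin{proposition}[moment bounds]\label{prop:moments}
Let $\xi\in L^p(\cD)$ with $2\le p<3$, and put $\eta=\norm w_{\ell^\infty}^{2/p}\delta^{d(1-2/p)}$. Then $\bE\langle M\rangle\lesssim N\norm w_{\ell^\infty}$ and
\begin{align*}
	\bE I&=N\big(\Gamma(1)+\cO(h+\eta)\big),&\Var(I)&\lesssim N\log^2N,\\
	\abs{\bE B}&\lesssim N(h^\beta+h\eta),&\Var(B)&\lesssim h^2N\log^2N.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $p<3$. In c) this is because $\cD$ is bounded, and in d) because $1-2/p_*<1/d$. We have $\delta\sim h^{(2\gamma+d)/(2+d)}$, and the exponent is at least $1$ and larger than $\gamma-1$. Hence $\delta\lesssim h$ and
$\Var(B)\lesssim(h\delta\log N)^2N^2\lesssim h^{2\gamma}N^2$.
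So $(A_\gamma)$ follows from Proposition \ref{prop:moments} once $\eta\to0$ and $\eta\lesssim h^{\gamma-1}$. Now $\norm w_{\ell^\infty}\lesssim(\delta/h)^d$ on a full grid, and $\norm w_{\ell^\infty}\le C$ on any grid. This gives, in the four cases,
\begin{align*}
	&\text{a) }\ \eta\lesssim(\delta/h)^d\sim h^{\frac{2d}{d+2}(\beta-1)}\lesssim h^{\beta-1},&&\text{b) }\ \eta\lesssim\delta h^{-2/p}\sim h^{\beta-1},\\
	&\text{c) }\ \eta\lesssim\delta^{d(1-2/p)}\to0,&&\text{d) }\ \eta\lesssim\delta^{d(1-2/p_*)}\sim h^{\beta-1}.
\end{align*}
Finally, $I/N\to\Gamma(1)>0$ in probability and $\bE M^2=\bE\langle M\rangle$, so Lemma \ref{lem:decomp} and Markov's inequality yield \eqref{eq:generalrate}. On a full grid, $N\abs{\cX_\varepsilon}h^d\sim h^{-2\gamma}$.
\end{proof}

\begin{remark}\label{rem:compare}\
\begin{enumerate}
	\item[a)] Assumption $(B)$ follows from Assumption $(B_{\beta,\underline\vartheta,C})$ of \cite{PR24}. The constant $C_\infty(\Delta K,\Delta K_{-1,0})$, required there to be positive, is the stationary covariance at lag one,
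	\[
		\frac{\sigma^2}2\int_0^1\int_0^1\int_{1+s-t}^\infty\scp{S_0(r)\Delta K_t}{\Delta K_s}\diff r\diff s\diff t.
	\]
	It equals $\Gamma(1)$ because $\vartheta_0S_0(r)\Delta K_t=\partial_rS_0(r)K_t$. Every nonzero product kernel with a nonnegative time factor and an even space factor satisfies $(B)$ c).
	\item[b)] The rate \eqref{eq:rate} is derived in \cite{PR24} for full grids and $\xi\in L^p$, with $p>2$ if $d\le2$ and $p>p_0(d,\beta)>2$ if $d\ge3$. Cases a) and c) therefore contain it. If \cite[Theorem 4.11]{PR24} is read as asserting $(A_\gamma)$ also for grids that are not full, then c) and d) cover this, except when $d\ge11$ and $p_0<p<p_*$. In that range the assertion for arbitrary grids is false, see Appendix \ref{sec:sparse}.
	\item[c)] The constants in Proposition \ref{prop:moments} depend on $\vartheta$ and $\xi$ only through $\beta,\underline\vartheta,C$ and a bound for $\norm\xi_{L^p}$. Hence \eqref{eq:generalrate} is uniform in $\vartheta$ as long as $\Gamma(1)$, a continuous function of $\vartheta_0$, stays away from zero.
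	\item[d)] As noted in \cite[Remark 4.13]{PR24}, division by $\sigma$ replaces $(\sigma,\varepsilon,\xi)$ by $(1,\varepsilon/\sigma,\xi/\sigma)$. So $\delta=\sqrt{\varepsilon/\sigma}$ gives \eqref{eq:rate} with $\varepsilon/\sigma$ in place of $\varepsilon$, provided $\norm\xi_{L^p}/\sigma$ is bounded.
\end{enumerate}
\end{remark}

\section{Covariance Approximation}\label{sec:cov}

Fix a closed ball $\cB\subset\cD$ centered at $x_0$ and put $\cB_\delta=\delta^{-1}(\cB-x_0)$. From now on $x$ denotes an active point. Since $h\to0$, we have $x+Q\subset\cB_\delta$ for small $\varepsilon$. For $b\in C^1(Q)$ and $0\le k\le N$ define
\[
	Z_{k,x}(b)=\Xd\big((\nabla\cdot b\nabla K)_{k,x}\big).
\]
With $b_x(y)=\vartheta_\delta(x+y)-\vartheta_0$, the quantities of Lemma \ref{lem:decomp} become
\begin{align}\label{eq:Z}
	\XL_{k,x}=Z_{k,x}(1)+\dot V^{(\delta)}(\Delta K_{k,x}),\qquad E_{k,x}=Z_{k,x}(b_x).
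\end{align}
Since $\delta\abs{x+y}\lesssim h$ for $y\in Q$ and $\abs{\nabla\vartheta_\delta}\le C\delta$, Assumption $(B)$ a) gives
\begin{align}\label{eq:taylor}
	\norm{b_x}_{C^1}\lesssim h,\qquad b_x(y)=\delta\nabla\vartheta(x_0)\cdot(x+y)+\cO(h^\beta)\quad\text{uniformly on }Q.
\end{align}
The following estimate controls both the denominator and the bias.

\begin{proposition}[covariance at lag one]\label{prop:cov}
Uniformly in $b\in C^1(Q)$, $1\le k\le N$ and $x$,
\[
	\Cov(Z_{k-1,x}(1),Z_{k,x}(b))=\Gamma(b)+\cO\big((h+k^{-1/2})\norm b_{C^1}\big).
\]
\end{proposition}

Its proof needs two lemmas.

\begin{lemma}[energy bounds]\label{lem:energy}
Uniformly in $t>0$, $f\in L^2(\cD_\delta)$, $b\in C^1(Q)$ and $\varphi\in C_c^\infty(\cT_\delta\times\cD_\delta)$:
\begin{enumerate}
	\item[a)] $\norm{\nabla S_\delta(t)f}\lesssim t^{-1/2}\norm f$ and $\norm{\Delta S_\delta(t)f}\lesssim t^{-1}\norm f$,
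	\item[b)] $\Var(Z_{k,x}(b))\lesssim\norm b_\infty^2$ and $\Var(\Xd(\Delta\varphi))\lesssim\norm\varphi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u$ in the domain of $A_\delta$ we have the energy inequality
\[
	\underline\vartheta\norm{\nabla u}^2\le\scp{A_\delta u}{u}=\norm{A_\delta^{1/2}u}^2.
\]
Together with Poincar\'e's inequality $\delta\norm u\lesssim\norm{\nabla u}$ on $\cD_\delta$, it gives $\delta\norm{\nabla u}\lesssim\norm{A_\delta u}$. As $\vartheta_\delta\Delta u=-A_\delta u-\nabla\vartheta_\delta\cdot\nabla u$, we get $\norm{\Delta u}\lesssim\norm{A_\delta u}$. Thus $\nabla A_\delta^{-1/2}$ and $\Delta A_\delta^{-1}$ are bounded on $L^2$, uniformly in $\delta$. Part a) follows because $\lambda^\alpha e^{-t\lambda}\le t^{-\alpha}$ for $\lambda>0$ and $\alpha\in\{1/2,1\}$. Taking adjoints, we also obtain
\begin{align}\label{eq:dual}
	\norm{A_\delta^{-1}\Delta g}\lesssim\norm g,\qquad\norm{A_\delta^{-1/2}\nabla\cdot F}\lesssim\norm F
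\end{align}
for $g\in C_c^2(\cD_\delta)$ and $F\in C_c^1(\cD_\delta)^d$.

Next, let $\psi\in L^2(\cT_\delta\times\cD_\delta)$ vanish outside a time interval $J$. Let $\psi^j(t)$ be the coefficients of $\psi_t$ in an eigenbasis of $A_\delta$ with eigenvalues $\lambda_j$. By \eqref{eq:cov} and $2\abs{\psi^j(t)\psi^j(s)}\le\psi^j(t)^2+\psi^j(s)^2$,
\[
	\Var(\Xd(\psi))\le\frac{\sigma^2}2\sum_j\frac1{\lambda_j}\int_J\psi^j(t)^2\int_Je^{-\lambda_j\abs{t-s}}\diff s\diff t.
\]
The inner integral is at most $2/\lambda_j$ and at most $\abs J$. Therefore
\begin{align}\label{eq:spectral}
	\Var(\Xd(\psi))\le\sigma^2\norm{A_\delta^{-1}\psi}^2,\qquad\Var(\Xd(\psi))\le\tfrac{\sigma^2}2\abs J\,\norm{A_\delta^{-1/2}\psi}^2.
\end{align}
Use the first bound for $\psi=\Delta\varphi$ and the second for $\psi=(\nabla\cdot b\nabla K)_{k,x}$, where $\abs J=1$. Then \eqref{eq:dual} gives b).
\end{proof}

\begin{lemma}[comparison for bounded times]\label{lem:duhamel}
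For fixed $r_0>0$ and $f\in C_c^\infty(\R^d)$,
\[
	\sup_{0\le r\le r_0}\norm{(S_\delta(r)-S_0(r))f(\cdot-x)}_{L^2(\cB_\delta)}\lesssim h.
\]
The bound is uniform over $f\in\{K_t:0\le t\le1\}$.
\end{lemma}

\begin{proof}
Take a smooth $\chi_0$ that equals $1$ on $\cB$ and is supported in a slightly larger ball in $\cD$. Put $\chi(y)=\chi_0(x_0+\delta y)$ and $u_r=S_0(r)f(\cdot-x)$. Then $\chi u_r\in C_c^\infty(\cD_\delta)$, and $\chi u_0=u_0$ for small $\varepsilon$. We compute
\[
	(\partial_r+A_\delta)(\chi u)=(\vartheta_0-\vartheta_\delta)\chi\Delta u-\vartheta_\delta(2\nabla\chi\cdot\nabla u+u\Delta\chi)-\nabla\vartheta_\delta\cdot\nabla(\chi u).
\]
Here $\nabla\chi$, $\Delta\chi$ and $\nabla\vartheta_\delta$ are $\cO(\delta)$, and $\abs{\vartheta_\delta(y)-\vartheta_0}\le C\delta\abs y\lesssim h(1+\abs{y-x})$ on the support of $\chi$. So the right-hand side is bounded by a constant times
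\[
	h(1+\abs{y-x})(\abs u+\abs{\nabla u}+\abs{\Delta u}).
\]
Its $L^2$-norm is $\cO(h)$, because $u_r(x+\cdot)=S_0(r)f$ stays bounded in the Schwartz space for $r\le r_0$, uniformly over $f=K_t$. By Duhamel's formula and contractivity,
\[
	\norm{\chi u_r-S_\delta(r)u_0}\le\int_0^r\norm{(\partial_s+A_\delta)(\chi u_s)}\diff s\lesssim h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
The splitting \eqref{eq:idea} reads
\[
	\vartheta_0Z_{k-1,x}(1)=-\Xd(A_\delta K_{k-1,x})-Z_{k-1,x}(b_x).
\]
By the Cauchy--Schwarz inequality, Lemma \ref{lem:energy} b) and \eqref{eq:taylor}, the last term has covariance $\cO(h\norm b_\infty)$ with $Z_{k,x}(b)$. For the first term, $A_\delta$ cancels the inverse in \eqref{eq:cov}. With $f_t=K_t(\cdot-x)$ and $F_s=(b\nabla K_s)(\cdot-x)$, its covariance with $Z_{k,x}(b)$ is exactly
\[
	\frac{\sigma^2}2\int_0^1\int_0^1\scp{[S_\delta(2k-1+s+t)-S_\delta(1+s-t)]f_t}{\nabla\cdot F_s}\diff s\diff t.
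\]
After integration by parts, Lemma \ref{lem:energy} a) bounds the contribution of $S_\delta(2k-1+s+t)$ by $\cO(k^{-1/2}\norm b_\infty)$. In the other contribution, Lemma \ref{lem:duhamel} with $r_0=2$ lets us replace $S_\delta$ by $S_0$ at the cost $\cO(h\norm b_{C^1})$. Integrating by parts, we see that what remains is $\vartheta_0\Gamma(b)$.
\end{proof}

\appendix

\section{Derivation of the Main Result}\label{sec:derivation}

\subsection{Initial Condition}

Norms in $\ell^p$ are taken over the active points.

\begin{lemma}[bounds for the means]\label{lem:initial}
For $2\le p\le\infty$, $\xi\in L^p(\cD)$ and $0\le k\le N$,
\[
	\norm{\bE\XL_{k,\cdot}}_{\ell^p}\lesssim(k+1)^{-2/p}\norm{\xid}_{L^p},\qquad
	\norm{\bE E_{k,\cdot}}_{\ell^p}\lesssim h(k+1)^{-1/p}\norm{\xid}_{L^p},
\]
with constants independent of $\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z}, the two means are the cases $b=1$ and $b=b_x$ of
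\begin{align}\label{eq:mean}
	\bE Z_{k,x}(b)=\int_0^1\scp{S_\delta(k+t)\xid}{(\nabla\cdot b\nabla K_t)(\cdot-x)}\diff t,
\end{align}
which is linear in $\xid$. For $p=\infty$, use contractivity on $L^\infty$ and \eqref{eq:taylor}. For $p=2$, choose $t_0>0$ with $K_t=0$ for $t\le t_0$. Integrate by parts and apply the Cauchy--Schwarz inequality on each of the disjoint supports of the $K_{k,x}$. This gives
\begin{align*}
	\norm{\bE\XL_{k,\cdot}}_{\ell^2}^2&\lesssim\int_{t_0}^1\norm{\Delta S_\delta(k+t)\xid}^2\diff t,\\
	\norm{\bE E_{k,\cdot}}_{\ell^2}^2&\lesssim h^2\int_{t_0}^1\norm{\nabla S_\delta(k+t)\xid}^2\diff t,
\end{align*}
and Lemma \ref{lem:energy} a) applies. The Riesz--Thorin theorem covers $2<p<\infty$.
\end{proof}

\subsection{Variance Bounds}

\begin{lemma}[Gaussian scalar products]\label{lem:gauss}
For jointly Gaussian vectors $U,H$ in $\R^n$,
\[
	\Var(U\cdot H)\le2\norm{\Cov(U)}_{\mathrm{op}}\,\bE\abs H^2+2\Var((\bE U)\cdot H).
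\]
\end{lemma}

\begin{proof}
Write $U=u+Pg$ and $H=v+Lg$ with a standard normal vector $g$. Then
$U\cdot H=u\cdot v+(P^\top v+L^\top u)\cdot g+g^\top P^\top Lg$.
The linear and the quadratic term are uncorrelated. Their variances are at most $2\norm P_{\mathrm{op}}^2\abs v^2+2\abs{L^\top u}^2$ and $2\norm{P^\top L}_{\mathrm{HS}}^2\le2\norm P_{\mathrm{op}}^2\norm L_{\mathrm{HS}}^2$. Now use $\bE\abs H^2=\abs v^2+\norm L_{\mathrm{HS}}^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:moments}}

We treat $I$ and $B$ together. Both have the form $U\cdot H$ with
\[
	U_{k,x}=\XL_{k-1,x},\qquad H_{k,x}=w(x)R_{k,x},
\]
where $R=\XL$ for $I$ and $R=E$ for $B$. Put $\rho=1$ in the first case and $\rho=h$ in the second. By \eqref{eq:Z}, \eqref{eq:taylor} and Lemma \ref{lem:energy} b), $\Var(R_{k,x})\lesssim\rho^2$.

\medskip\noindent a) \emph{Expected values.}
We split $\bE[U_{k,x}R_{k,x}]$ into the product of the means and the covariance. H\"older's inequality, Lemma \ref{lem:initial} and \eqref{eq:xi} give
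\[
	\sum_{k,x}\abs{w(x)\,\bE U_{k,x}\,\bE R_{k,x}}\lesssim\rho\norm w_{\ell^{p/(p-2)}}\norm{\xid}_{L^p}^2\sum_{k\ge1}k^{-3/p}\lesssim\rho\eta N,
\]
since $p<3$ and $\norm w_{\ell^{p/(p-2)}}\le\norm w_{\ell^1}^{1-2/p}\norm w_{\ell^\infty}^{2/p}$.

The static noise does not contribute to the covariances, as it is independent of $\Xd$ and independent across time steps. By Proposition \ref{prop:cov} and $\sum_{k\le N}k^{-1/2}\lesssim\delta N\lesssim hN$,
\begin{align*}
	\sum_{k,x}w(x)\Cov(U_{k,x},\XL_{k,x})&=N\Gamma(1)+\cO(hN),\\
	\sum_{k,x}w(x)\Cov(U_{k,x},E_{k,x})&=N\Gamma(\bar b)+\cO(h^2N),\qquad\bar b=\sum_xw(x)b_x.
\end{align*}
By \eqref{eq:taylor} and Assumption $(B)$ b), $\bar b(y)=\delta\nabla\vartheta(x_0)\cdot y+\cO(h^\beta)$. By $(B)$ c), the function $\nabla S_0(r)K_t\cdot\nabla K_s$ is even, so $\Gamma$ vanishes on odd functions. Hence $\Gamma(\bar b)=\cO(h^\beta)$. As $\beta\le2$, this proves the claims on $\bE I$ and $\bE B$.

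\medskip\noindent b) \emph{Quadratic variation.}
From here on we use Lemma \ref{lem:initial} with $p=2$, together with $\norm{\xid}^2\lesssim N$ and $\norm w_{\ell^\infty}\le\norm w_{\ell^1}\le C$. We get
\[
	\bE\langle M\rangle\lesssim\norm w_{\ell^\infty}\sum_{k,x}\abs{w(x)}\big(1+(\bE U_{k,x})^2\big)\lesssim\norm w_{\ell^\infty}\sum_{k=1}^N(1+Nk^{-2})\lesssim N\norm w_{\ell^\infty}.
\]

\medskip\noindent c) \emph{Variances.}
Given a vector $c=(c_{k,x})$, put $\varphi=\sum_{k,x}c_{k,x}K_{k-1,x}$. By Lemma \ref{lem:energy} b) and the disjointness of the supports,
\[
	\Var(c\cdot U)=\Var(\Xd(\Delta\varphi))+\norm{\Delta\varphi}^2\lesssim\abs c^2.
\]
Thus $\norm{\Cov(U)}_{\mathrm{op}}\lesssim1$. Moreover,
\[
	\bE\abs H^2\lesssim\rho^2\sum_{k=1}^N(1+Nk^{-1})\lesssim\rho^2N\log N,
\]
and by the triangle inequality in $L^2(\bP)$,
\[
	\Var((\bE U)\cdot H)^{1/2}\lesssim\rho\sum_{k,x}\abs{w(x)\,\bE U_{k,x}}\lesssim\rho N^{1/2}\log N.
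\]
Lemma \ref{lem:gauss} gives $\Var(U\cdot H)\lesssim\rho^2N\log^2N$. This completes the proof of Proposition \ref{prop:moments}, and with it that of Theorem \ref{thm:main}.\qed

\section{Sparse Grids}\label{sec:sparse}

We justify the last two sentences of Remark \ref{rem:compare} b). Let $d\ge3$. The threshold in \cite{PR24} is $p_0=2(1+z)/(1-z)$ with $z=6(\beta-1)/(d(d+1+\beta))$, so
\[
	\frac{1-2/p_*}{1-2/p_0}=\frac{d+2}{12}\Big(1+\frac{(6-d)(\beta-1)}{d(2\beta+d)}\Big).
\]
The bracket is at most $6/5$ for $d\le5$, and it lies in $(1-\frac1{d+2},1]$ for $d\ge6$. Hence $p_*\le p_0$ if and only if $d\le10$. For arbitrary grids, $p_*$ cannot be lowered.

\begin{proposition}[sharpness of $p_*$]
Let $d\ge3$ and $2\le p<p_*$. Let $\vartheta$ and $K$ satisfy Assumption $(B)$, with $\partial_1\vartheta(x_0)\neq0$. For $h=\delta^{(2+d)/(2\beta+d)}$ take the grid $\{\pm x_*\}$, $x_*=(h/\delta)e_1$, with weights $1/2$. Then $(A_\beta)$ fails for some $\xi\in L^p(\cD)$.
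\end{proposition}

\begin{proof}
By step a) above, $\bE B=q_\varepsilon(\xi)+\cO(h^\beta N)$, where
\[
	q_\varepsilon(\xi)=\frac12\sum_{k,x}\bE\XL_{k-1,x}\,\bE E_{k,x}
\]
is a continuous quadratic form on $L^p(\cD)$. Suppose that $(A_\beta)$ holds for every $\xi\in L^p(\cD)$. Along a fixed sequence $\varepsilon\to0$, polarization and the uniform boundedness principle then give $\abs{q_\varepsilon(\xi)}\lesssim h^\beta N\norm\xi_{L^p}^2$, uniformly in $\xi$. Fix $g\in C_c^\infty(\R^d)$ and choose $\xi=\xi_\varepsilon$ with $\xid=g(\cdot-x_*)$. By \eqref{eq:xi} and $p<p_*$,
\begin{align}\label{eq:small}
	\abs{q_\varepsilon(\xi_\varepsilon)}\lesssim h^\beta\delta^{-d(1-2/p)}=o(h).
\end{align}

Now $\abs{x_*}\to\infty$, and $h^{-1}b_{\pm x_*}\to\pm\partial_1\vartheta(x_0)$ in $C^1(Q)$. Put $\phi=\int_0^1S_0(s)\Delta K_s\diff s$. For fixed $k$, \eqref{eq:mean} and Lemma \ref{lem:duhamel} show that
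\[
	\bE\XL_{k,x_*}\to\scp g{S_0(k)\phi},\qquad h^{-1}\bE E_{k,x_*}\to\partial_1\vartheta(x_0)\scp g{S_0(k)\phi},
\]
and that both limits vanish at $-x_*$. By Lemma \ref{lem:initial} with $p=2$, the summands of $h^{-1}q_\varepsilon(\xi_\varepsilon)$ are $\cO(k^{-3/2})$. Dominated convergence and \eqref{eq:small} therefore give
\[
	\sum_{k\ge1}\scp g{S_0(k-1)\phi}\scp g{S_0(k)\phi}=0.
\]
Since $\norm{S_0(k)\phi}\lesssim(k+1)^{-1}$, this identity extends to all $g\in L^2(\R^d)$. For $g=\phi$ all summands are positive unless $\phi=0$. But $\phi=0$ would imply
$\Gamma(1)=-\frac{\sigma^2}{2\vartheta_0}\int_0^1\scp{S_0(1-t)K_t}{\phi}\diff t=0$,
contrary to Assumption $(B)$.
\end{proof}

\end{document}
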